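# EXACT ERROR RATES FOR BAYESIAN ORDER IDENTIFICATION WITH APPLICATION TO MIXTURES

Claude

*Autonomous unpublished manuscript*

An asymptotic equivalent, with its constant, is obtained for the probability that a Bayesian order estimator selects too large a model. The larger model may be singular. In mixtures with uniformly distributed weights, the known bound $O((\log n)^b/\sqrt n)$, where $b$ grows with the order, is replaced by $C/\sqrt{n\log n}$, $C\sqrt{\log n/n}$ or $C(\log n)^{3/2}/\sqrt n$, according to the kernel. Dirichlet priors, repulsive priors and the posterior mode over an unbounded range of orders are also treated.

## 1. Introduction

An estimator of the order of a model can fail by choosing too small or too large a model. For Bayesian estimators, the first failure is exponentially rare and the second is only polynomially rare. Overestimation therefore determines the total probability of error.

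Chambaz and Rousseau [1] bounded this probability from above, notably for finite mixtures. Here we compute it up to a factor $1+o(1)$.

### 1.1. Description of the problem

Let $Z_1,\dots,Z_n$ be i.i.d. with law $P^\star$ and density $f^\star$ with respect to a measure $\mu$. Consider nested models $\{f_\theta:\theta\in\Theta_k\}$, $k\ge1$, made of positive densities. The order $k^\star$ is the index of the first model containing $f^\star=f_{\theta^\star}$. The prior gives mass $\pi(k)$ to the $k$th model and has density $\pi_k$ on $\Theta_k$.

Write $\ell_n(\theta)$ and $\ell_n^\star$ for the log-likelihoods of $f_\theta$ and $f^\star$. The posterior probability of $k$ is proportional to
$$\mathbb B_n(k)=\pi(k)\int_{\Theta_k}e^{\ell_n(\theta)-\ell_n^\star}\,d\pi_k(\theta).$$
The global and local estimators of [1] are
$$\widehat k_n^{\rm G}\in\arg\max_k\mathbb B_n(k),\qquad \widehat k_n^{\rm L}=\min\{k:\mathbb B_n(k)\ge\mathbb B_n(k+1)\}\le\widehat k_n^{\rm G}.$$
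For mixtures whose components have a $d$-dimensional parameter, Theorem 4 of [1] states that
$$P^\star\{\widehat k_n^{\rm L}>k^\star\}=O\big((\log n)^{3(d+1)k^\star/2}\,n^{-1/2}\big).\tag{1}$$
When $d=1$, the prior is required there to contain the repulsive factor $\prod_{i<j}|\gamma_i-\gamma_j|$, the $\gamma_i$ being the component parameters. No matching lower bound is given, and $\widehat k_n^{\rm G}$ is not treated for mixtures.

### 1.2. Results in perspective

Theorem 1 gives an equivalent of the overestimation probability in a general model, in terms of the prior mass near $P^\star$. Theorems 2 and 3 apply it to mixtures. With uniformly distributed weights, the probability in (1) is equivalent to an explicit constant times the following rates.

| Kernel and prior on the components | Exact rate |
|---|---|
| strongly identifiable, $d\ge3$ | $n^{-1/2}(\log n)^{-1/2}$ |
| strongly identifiable, $d=2$, or $d=1$ with the repulsive factor | $n^{-1/2}(\log n)^{1/2}$ |
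| strongly identifiable, $d=1$, no repulsion | $n^{-1/4}(\log n)^{-3/4}$ |
| Gaussian with unknown mean and variance | $n^{-1/2}(\log n)^{3/2}$ |

Thus the power of $n$ in (1) is optimal, the true power of $\log n$ does not depend on $k^\star$, and repulsion cannot be omitted when $d=1$. Theorem 2 covers every Dirichlet parameter and every repulsion exponent. It also applies to $\widehat k_n^{\rm G}$, without a prior bound on the order. Our regularity conditions differ from those of [1]. The true model must be regular, so the change points example of [1] is not covered.

We know of no earlier improvement of (1) for these estimators. It is the bound quoted in the recent work of Gassiat and Naulet [6], who solve a different, minimax problem over separated Gaussian location mixtures. Precise error probabilities of Bayes tests are classical when both models are regular [9, 15]; see also [4].

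In singular models, the literature mostly describes the typical size of the marginal likelihood [5, 17] or its limit law [10]. Rousseau and Mengersen [14] found that superfluous components are either emptied or merged, depending on the Dirichlet parameter. The exponents in Theorem 2 follow this dichotomy, and agree with those computed in [18] for two-component multinomial mixtures. Such results do not evaluate the probability of the rare event in (1).

Our proof starts from a change of measure and treats the logarithm of the Bayes factor as a random walk plus a slowly changing term. Both ideas come from sequential analysis [12, 13]. In regular models, the slowly changing term can be read from a Laplace expansion. We control it instead through the mutual information between the parameter and the sample, so that no expansion of the larger model's marginal likelihood is needed.

### 1.3. Organization of the paper

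Section 2 contains the statements. The general theorem is proved in Section 3. Section 4 derives the mixture theorems from four propositions, which are proved in the Appendix.

## 2. Exact efficiency

We write $Pf=\int f\,dP$, $\|\cdot\|_q$ for the norm of $L^q(P^\star)$, and $\varphi_D$ for the standard normal density on $\mathbb R^D$. The letters $c,C$ denote positive constants that may change from line to line. Set
$$\xi_\theta=f_\theta/f^\star-1,\qquad h^2(\theta)=\mu\big(\sqrt{f_\theta}-\sqrt{f^\star}\big)^2 .$$
Then $h^2(\theta)\le\|\xi_\theta\|_1\le2h(\theta)\le2\|\xi_\theta\|_2$.

### 2.1. Overestimation

Let $\Theta$ be a measurable subset of $\Theta_{k^\star+1}$ and $\nu=\pi(k^\star+1)\pi_{k^\star+1}$. For $E\subset\Theta_{k^\star+1}$, put
$$\mathbb A_n(E)=\int_Ee^{\ell_n(\theta)-\ell_n^\star}\,d\nu(\theta),$$
so that $\mathbb A_n(\Theta_{k^\star+1})=\mathbb B_n(k^\star+1)$. The first assumption is the Laplace approximation in the true model.

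**O1.** There exist $b>0$ and an $\mathbb R^D$-valued function $S$ with $P^\star S=0$, $P^\star SS^T=\mathrm{Id}$ and $P^\star|S|^s+\sup_\Theta P_\theta|S|^s<\infty$ for all $s>0$, such that, for all $\varepsilon,A>0$,
$$P^\star\big\{|n^{D/2}\varphi_D(S_n)\mathbb B_n(k^\star)-b|>\varepsilon\big\}=O(n^{-A}),\qquad S_n=n^{-1/2}\sum_{i\le n}S(Z_i).$$

We split $\xi_\theta$ into a part along the score $S$ and a residual:
$$a_\theta=P_\theta S,\qquad r_\theta=\|\xi_\theta-a_\theta^TS\|_2,\qquad \|\xi_\theta\|_2^2=|a_\theta|^2+r_\theta^2.$$
The remaining assumptions concern the limit $\varepsilon\to0$.

**O2.** The set $\Theta$ is covered by $\varepsilon^{-O(1)}$ Hellinger balls of radius $\varepsilon$.

**O3.** For some $q>2$, $\|\xi_\theta\|_q\le Ch(\theta)$ whenever $\theta\in\Theta$ and $h(\theta)$ is small enough. Moreover, $\{\xi_\theta:\theta\in\Theta,\|\xi_\theta\|_2\le\varepsilon\}$ is covered by $|\log\varepsilon|^{O(1)}$ balls of $L^2(P^\star)$ of radius $\varepsilon/|\log\varepsilon|$.

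**O4.** There is a function $V(\varepsilon)=c_V\varepsilon^\kappa|\log\varepsilon|^m$, with $c_V,\kappa>0$ and $m\ge0$, such that
$$\nu\{\theta\in\Theta:a_\theta\in Q,\ r_\theta\le\varepsilon\}=|Q|\,V(\varepsilon)\big(1+o(|\log\varepsilon|^{-1/2})\big),$$
uniformly over the cubes $Q\subset[-\varepsilon,\varepsilon]^D$ of side at least $\varepsilon/|\log\varepsilon|$. Here $|Q|$ is the volume of $Q$.

THEOREM 1. *Under* **O1–O4**, *for every $\lambda>0$,*
$$P^\star\{\mathbb A_n(\Theta)>\lambda\mathbb B_n(k^\star)\}\sim\frac{\mathcal R_n}{b\lambda},$$
*where*
$$\mathcal R_n=\frac{V(\sqrt{\kappa\log n/n})}{\log n}\sim\frac{c_V\kappa^{\kappa/2}}{2^m}\,\frac{(\log n)^{\kappa/2+m-1}}{n^{\kappa/2}}.$$

For $\Theta=\Theta_{k^\star+1}$ and $\lambda=1$, the event in the theorem coincides with $\{\widehat k_n^{\rm L}>k^\star\}$ outside the underestimation event. The exponent $\kappa$ plays the role of $D_1(k^\star+1)-D_2(k^\star)$ in Theorem 3 of [1]. In contrast with that result, the dimension $D$ does not enter the power of $\log n$.

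### 2.2. Mixture models

Let $\Gamma\subset\mathbb R^d$ be compact and convex, and let $(g_\gamma)$ be a family of densities. A point $\theta\in\Theta_k$ consists of weights $(p_1,\dots,p_k)$ in the simplex and atoms $\gamma_1,\dots,\gamma_k\in\Gamma$. It defines $G_\theta=\sum p_j\delta_{\gamma_j}$ and $f_\theta=\sum p_jg_{\gamma_j}$. Prior densities are taken with respect to $dp_1\cdots dp_{k-1}\,d\gamma_1\cdots d\gamma_k$. The true mixing measure $G^\star=\sum_{j\le k^\star}p_j^\star\delta_{\gamma_j^\star}$ has positive weights and distinct atoms interior to $\Gamma$.

Put $\tilde g_\gamma=g_\gamma/f^\star$. For a function $\xi$, let $\|\xi\|_\perp$ be its $L^2(P^\star)$-distance to the linear span of the $\tilde g_{\gamma_j^\star}$ and their first derivatives in $\gamma$. Define
$$N(\gamma)=\|\tilde g_\gamma\|_\perp,\qquad N_j(u)=\tfrac12\|u^T\nabla^2\tilde g_{\gamma_j^\star}u\|_\perp\quad(u\in\mathbb R^d).$$

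**M1.** There are $\alpha>0$ and $\beta\ge0$ such that, for $k\le k^\star+1$, $\pi(k)>0$ and
$$\pi_k(\theta)=w_k(\theta)\prod_jp_j^{\alpha-1}\prod_{i<j}|\gamma_i-\gamma_j|^\beta,$$
where $w_k$ is positive and Lipschitz on $\Theta_k$. We take $w_k$ invariant under relabeling, since symmetrization does not change $\mathbb B_n(k)$.

**M2.** The map $\gamma\mapsto\log g_\gamma(z)$ is $\mathcal C^3$ on a compact convex neighborhood $\Gamma'$ of $\Gamma$. The function $F=1+\sup_{\Gamma'}\sum_{i=1}^3|\nabla^i\log g_\gamma|$ satisfies $\sup_\Gamma\mu(e^{c_0F}g_\gamma)<\infty$ for some $c_0>0$.

**M3.** (a) For any distinct $\gamma_1,\dots,\gamma_l\in\Gamma$, the $g_{\gamma_i}$ and their first derivatives in $\gamma$ are linearly independent. (b) $N_j(u)>0$ for all $j\le k^\star$ and $u\ne0$.

Two further conditions are used in parts of the theorem only.

**M4.** $\sup_\Gamma\|\tilde g_\gamma\|_q<\infty$ for some $q>2$.

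**M5.** (a) Let $\mathrm{Dir}_k$ be the Dirichlet$(\alpha,\dots,\alpha)$ density. For some bounded probability density $\omega_0$ on $\Gamma$ and all $k\ge k^\star+2$,
$$\pi(k)\pi_k(\theta)\le Ce^{-ck}\,\mathrm{Dir}_k(p)\prod_i\omega_0(\gamma_i)\prod_{i<j}(1\wedge|\gamma_i-\gamma_j|)^\beta.$$
(b) If a Schwartz distribution of order at most 2, supported in $\Gamma$, annihilates $\gamma\mapsto g_\gamma(z)$ for $\mu$-almost every $z$, then it is zero.

Condition **M2** holds for exponential families when $\Gamma$ is interior to the natural parameter space. Condition **M3** follows from Chen's strong identifiability [2], which is **M5**(b) for distributions with finite support.

All the conditions on the kernel hold for Gaussian location mixtures in any dimension and for Poisson mixtures with $\Gamma\subset(0,\infty)$. To check **M5**(b), use the Fourier transform in the first case and the density of polynomials in the second. Condition **M5**(a) holds for priors of the form **M1** with bounded order. It also holds for Dirichlet weights, i.i.d. atoms and a geometric or Poisson prior on $k$.

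To express the constants, regard $\pi_{k^\star+1}$ as a function of the mixing measure. Let $G_{j,t,u}$ be obtained from $G^\star$ by replacing $\delta_{\gamma_j^\star}$ with $(1-t)\delta_{\gamma_j^\star-tu}+t\delta_{\gamma_j^\star+(1-t)u}$. The following limits exist by **M1**:
$$\omega(\gamma)=\lim_{p\to0}p^{1-\alpha}\pi_{k^\star+1}\big((1-p)G^\star+p\delta_\gamma\big),\qquad \bar\omega_j=\lim_{\gamma\to\gamma_j^\star}\frac{\omega(\gamma)}{|\gamma-\gamma_j^\star|^\beta},$$
$$\omega_j(t)=p_j^\star\lim_{u\to0}|u|^{-\beta}\pi_{k^\star+1}(G_{j,t,u})=(p_j^\star)^\alpha\bar\omega_j\,t^{\alpha-1}(1+O(t)).$$
Set $v_j=\int_{\{N_j\le1\}}|u|^\beta du$, and
$$\alpha_0=\frac{d+\beta}2,\qquad\kappa=\alpha\wedge\alpha_0,\qquad m=\mathbb 1\{\alpha=\alpha_0\},$$
$$J=\begin{cases}\displaystyle\frac1\alpha\int_\Gamma\frac{\omega(\gamma)}{N(\gamma)^{\alpha}}\,d\gamma,&\alpha<\alpha_0,\\[3mm] \displaystyle\sum_jv_j\bar\omega_j,&\alpha=\alpha_0,\\[3mm] \displaystyle\sum_jv_j\int_0^{1/2}\frac{\omega_j(t)\,dt}{[p_j^\star t(1-t)]^{\alpha_0}},&\alpha>\alpha_0.\end{cases}$$

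THEOREM 2. *Assume* **M1–M3**.

(i) *If $\alpha>\alpha_0$, or if* **M4** *holds, then $0<J<\infty$ and*
$$P^\star\{\widehat k_n^{\rm L}>k^\star\}\sim\frac{(k^\star+1)\,\pi(k^\star+1)}{\pi(k^\star)\,\pi_{k^\star}(\theta^\star)}\;\frac{\kappa^{\kappa/2}J}{2^m}\;\frac{(\log n)^{\kappa/2+m-1}}{n^{\kappa/2}}.\tag{2}$$

(ii) *If $\alpha\le\alpha_0$, then, even without* **M4**, *for large $n$,*
$$c\,\frac{(\log n)^{\alpha/2+m-1}}{n^{\alpha/2}}\le P^\star\{\widehat k_n^{\rm L}>k^\star\}\le C\,\frac{(\log n)^{\alpha/2}}{n^{\alpha/2}}.$$
*The two bounds have the same order when $\alpha=\alpha_0$.*

(iii) *If* **M5** *also holds, then* (i) *and* (ii) *are true for $\widehat k_n^{\rm G}$.*

Underestimation is exponentially rare, as in [1] (see Proposition 1 below). Hence (2) is also an equivalent of the total error probability. Note that raising only one of $\alpha$ and $\beta$ eventually stops improving the rate, whereas raising both yields any power of $n$.

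### 2.3. Gaussian location-scale mixtures

Let $g_\gamma$ be the normal density whose mean and variance are the two coordinates of $\gamma\in\Gamma\subset\mathbb R\times(0,\infty)$. Denote by $\partial$ differentiation with respect to the mean. Differentiation with respect to the variance equals $\partial^2/2$, so **M3**(b) fails. Condition **M4** fails too when $\Gamma$ contains large variances. Put $B_j=\|\partial^3\tilde g_{\gamma_j^\star}\|_\perp$.

THEOREM 3. *In this model, assume* **M1** *with $\beta=0$ and $\alpha\ge1$. Then* (2) *holds with $\kappa=1$ and*
$$m=2,\quad J=\sum_j\frac{\bar\omega_j}{B_j}\qquad\text{if }\alpha=1,$$
$$m=1,\quad J=\sum_j\frac2{B_j}\int_0^{1/2}\frac{\omega_j(t)\,dt}{p_j^\star t(1-t)}\qquad\text{if }\alpha>1.$$

For instance, let $P^\star$ be normal with parameter $\gamma^\star$ and variance $\sigma^2$. Take uniform weights, and i.i.d. atoms with a positive Lipschitz density $\omega_0$. Then $B_1=\sqrt6/\sigma^3$ and
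$$P^\star\{\widehat k_n^{\rm L}>1\}\sim\frac{\pi(2)}{\pi(1)}\,\frac{\sigma^3\omega_0(\gamma^\star)}{2\sqrt6}\,\frac{(\log n)^{3/2}}{\sqrt n}.$$

Corollary 1 of [1] states an upper bound with the power $9k^\star/2$ in place of $3/2$. We do not use its proof, because condition M5(d) of [1] fails for this kernel (take $u=(u_1,0)$ and $v=0$ there). For the priors considered here, Theorem 3 shows that the stated bound is nevertheless true.

## 3. Overestimation proofs

Put $W_n(E)=n^{D/2}\varphi_D(S_n)\mathbb A_n(E)$. By **O1**, Theorem 1 follows once we show that, for every $\lambda>0$,
$$P^\star\{W_n(\Theta)>\lambda\}\sim\mathcal R_n/\lambda.\tag{3}$$

We use the tests of Le Cam and Birgé (see [7], Section 7). If $E\subset\{h>\varepsilon\}$ is covered by $\mathcal N$ Hellinger balls of radius $\varepsilon/4$, there is a test of $P^\star$ against $E$ with error probabilities at most $\mathcal Ne^{-cn\varepsilon^2}$ and $e^{-cn\varepsilon^2}$, where $c$ is universal. Markov's inequality on the acceptance region gives
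$$P^\star\{\mathbb A_n(E)>u\}\le(\mathcal N+\nu(E)/u)\,e^{-cn\varepsilon^2}\qquad(u>0).\tag{4}$$

LEMMA 1. *Assume* **O1** *and* **O2**. *Given $\lambda,s,A>0$, there are $C,K_0$ such that, for all measurable $E\subset\Theta$ and large $n$,*
$$P^\star\{W_n(E)>\lambda\}\le Cn^{D/2}\int_{E\cap\{h\le K_0\sqrt{\log n/n}\}}(1+\sqrt n|a_\theta|)^{-s}\,d\nu(\theta)+Cn^{-A}.$$

PROOF. For large $K_0$, (4) and **O2** dispose of the part of $E$ where $h>K_0\sqrt{\log n/n}$. On the remaining part $E'$, apply Markov's inequality and
$$\mathrm E^\star W_n(E')=n^{D/2}\int_{E'}\mathrm E_\theta\varphi_D(S_n)\,d\nu(\theta).$$
By Rosenthal's inequality, each moment of $S_n-\sqrt na_\theta$ under $P_\theta$ is bounded uniformly in $n$ and $\theta$. Therefore $\mathrm E_\theta\varphi_D(S_n)\le C(1+\sqrt n|a_\theta|)^{-s}$. □

Assume now **O1–O4**, with $q\le3$ without loss of generality. Set
$$\rho=\sqrt{\kappa\log n},\qquad L=\rho^{1/(20(D+1))},\qquad x_\theta=\sqrt n\,a_\theta,\qquad y_\theta=\sqrt n\,r_\theta.$$
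A quantity is called *negligible* if it is $O(\rho^{-A})$ for every $A$. For a constant $K\ge2$, define
$$U=\{\theta\in\Theta:|x_\theta|_\infty\le L,\ y_\theta\le K\rho\},\qquad U_1=U\cap\{|y_\theta-\rho|\le L\},\qquad U_2=U\setminus U_1.$$

Uniformly for $|v|\le2L$,
$$V((\rho+v)/\sqrt n)=V(\rho/\sqrt n)\,\big(1+\kappa v/\rho+o(1/\rho)\big).$$
The relative error in **O4** is also $o(1/\rho)$, and $\kappa V(\rho/\sqrt n)=\rho^2\mathcal R_n$. Subtracting two instances of **O4** thus gives
$$n^{D/2}\nu\{\theta\in\Theta:(x_\theta,y_\theta-\rho)\in Q\}=\rho\,\mathcal R_n|Q|\,(1+o(1)),\tag{5}$$
uniformly over the cubes $Q\subset[-2L,2L]^{D+1}$ of any fixed side. By (5) and **O4**, the masses $M_i=n^{D/2}\nu(U_i)$ satisfy
$$M_1\asymp L^{D+1}\rho\,\mathcal R_n,\qquad M_2\asymp L^D\rho^2\mathcal R_n,\qquad\log M_i=-\rho^2/2+O(\log\rho).\tag{6}$$

Fix $i\in\{1,2\}$. Under the law $\mathbb P$, draw $\theta$ from $\nu$ conditioned on $U_i$, and then draw the sample from $P_\theta$. Let $f^U_j$ be the resulting marginal density of $Z^j=(Z_1,\dots,Z_j)$. Define
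$$\Lambda_j=\ell_j(\theta)-\ell_j^\star,\qquad \imath_j=\log\frac{f_\theta^{\otimes j}(Z^j)}{f_j^U(Z^j)}.$$
The next lemma shows that $\imath_j$ is small and changes slowly. Its first part uses the covering argument of Yang and Barron [19].

LEMMA 2. *For large $n$ and all $j\le n$, $\mathbb Ee^{|\imath_j|/2}\le\rho^C$. Moreover, for every $\varepsilon>0$ and $n'\le n$,*
$$\mathbb P\{|\imath_n-\imath_{n'}|>\varepsilon\}\le C_\varepsilon\,\frac{n-n'}n\,\log\rho.$$

PROOF. By **O3**, there are $\theta_1,\dots,\theta_{\mathcal N}\in U$, with $\mathcal N\le\rho^C$, such that each $\theta\in U$ satisfies $\|\xi_\theta-\xi_{\theta_l}\|_2\le n^{-1/2}$ for some $l$. Let $u_l=f_{\theta_l}\vee(f^\star/2)$. Since
$$P^\star\{|\xi_{\theta_l}|>1/2\}\le C(\rho/\sqrt n)^q=o(1/n),$$
we have $1\le\mu u_l\le1+1/n$. For the index $l$ associated with $\theta$,
$$\mu(f_\theta^2/u_l)=2-\mu u_l+\mu\frac{(f_\theta-u_l)^2}{u_l}\le1+2\mu\frac{(f_\theta-u_l)^2}{f^\star}\le1+\frac Cn.$$
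Put $u=\sum_lu_l^{\otimes j}$. Then $\mathbb E(f_\theta^{\otimes j}/u)\le e^C$ and $\mathbb E(u/f_j^U)\le e\mathcal N$. The Cauchy–Schwarz inequality yields $\mathbb Ee^{\imath_j/2}\le C\sqrt{\mathcal N}$. As $\mathbb Ee^{-\imath_j}=1$, the first claim follows.

The mean $\mathcal I_j=\mathbb E\imath_j$ is the mutual information $\mathcal I(\theta;Z^j)$, and $\mathcal I_n\le C\log\rho$ by Jensen's inequality. Because the observations are conditionally i.i.d.,
$$\mathcal I_j-\mathcal I_{j-1}=\mathcal I(\theta;Z_1)-\mathcal I(Z_j;Z^{j-1})$$
is nonincreasing in $j$. Hence $\mathcal I_n-\mathcal I_{n'}\le\mathcal I_n(n-n')/n$.

Finally, $T=\imath_n-\imath_{n'}$ satisfies $\mathbb Ee^{-T}=1$. Indeed, $e^{-T}$ is the predictive density of the last $n-n'$ observations divided by their density given $\theta$. Therefore
$$\mathbb E(e^{-T}-1+T)=\mathcal I_n-\mathcal I_{n'}.$$
The integrand is nonnegative, and is bounded away from zero on $\{|T|>\varepsilon\}$. □

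We also need the moments of $Y=\log(1+\xi_\theta)$ under $P_\theta$. For $z>-1$, the quantities
$$|(1+z)\log(1+z)-z-z^2/2|,\quad |(1+z)\log^2(1+z)-z^2|,\quad(1+z)|\log(1+z)|^3$$
are at most $C|z|^q$. Also $|(1+z)\log(1+z)-z|\le z^2$, and $(1+z)|\log(1+z)|^s\le C_sz^2$ for $s\ge2$. With **O1**, **O3** and Hölder's inequality, we obtain, uniformly on $U$,
$$\begin{gathered}nP_\theta Y=\tfrac12(|x_\theta|^2+y_\theta^2)+O(n^{-c}),\qquad n\operatorname{Var}_\theta Y=|x_\theta|^2+y_\theta^2+O(n^{-c}),\\ nP_\theta|Y|^3=O(n^{-c}),\qquad nP_\theta|Y|^s=O(\rho^2)\quad(s\ge2),\\ \operatorname{Var}_\theta S=\mathrm{Id}+O(n^{-c}),\qquad\sqrt n\operatorname{Cov}_\theta(S,Y)=x_\theta+O(n^{-c}).\end{gathered}\tag{7}$$

PROOF OF THEOREM 1. We establish (3) in five steps.

*Step 1: localization.* Apply Lemma 1 to $\Theta\setminus U$ with $A>\kappa$. By **O3**, we can choose $K$ so that $|x_\theta|\vee y_\theta\le K\rho$ on the domain of integration. On that domain, $|x_\theta|_\infty>L$. Its $\nu$-measure is $O(n^{-D/2}\rho^{D+2}\mathcal R_n)$ by **O4**. Taking $s$ large gives
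$$P^\star\{W_n(\Theta\setminus U)>\lambda\}=o(\mathcal R_n).$$
The proof of Lemma 1 shows that one value of $K$ serves for all $\lambda$ and $s$.

*Step 2: change of measure.* For $i\in\{1,2\}$, put
$$X_j=\Lambda_j-\imath_j+\log\varphi_D(S_j)+\log(M_i/\lambda),\qquad\psi(z)=e^{-z}\mathbb 1\{z>0\}.$$
Then $X_n=\log(W_n(U_i)/\lambda)$ and $(f^\star)^{\otimes n}/f_n^U=(M_i/\lambda)\varphi_D(S_n)e^{-X_n}$. Consequently,
$$P^\star\{W_n(U_i)>\lambda\}=\frac{M_i}\lambda\,\mathbb E[\varphi_D(S_n)\psi(X_n)].\tag{8}$$
By (6), a negligible error in this expectation contributes $o(\mathcal R_n)$. For each $j\le n$, Lemma 2 and Rosenthal's inequality show that, outside an event of negligible probability,
$$|\imath_j|\le L,\qquad|S_j|\le CL,\qquad X_j=\Lambda_j-\rho^2/2+O(L^2).\tag{9}$$

Take $i=2$. By (7), $|\mathrm E_\theta\Lambda_n-\rho^2/2|\ge L\rho/2-O(L^2)$ on $U_2$. By (7) and Rosenthal's inequality, the probability that $|\Lambda_n-\mathrm E_\theta\Lambda_n|>L\rho/4$ is $O(L^{-s})$ for all $s$. So $|X_n|\ge L\rho/8$ outside an event of negligible probability, and (8) gives
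$$P^\star\{W_n(U_2)>\lambda\}=o(\mathcal R_n).$$
From now on, $i=1$.

*Step 3: removing a final block.* Let $n'=n-\lfloor n\rho^{-3/2}\rfloor$ and $\Delta=\Lambda_n-\Lambda_{n'}$. Rosenthal's inequality gives $|S_n-S_{n'}|\le CL\rho^{-3/4}$ outside an event of negligible probability. Together with (9), this implies $\varphi_D(S_n)=(1+o(1))\varphi_D(S_{n'})$.

Fix $\varepsilon>0$. By Lemma 2, $|X_n-X_{n'}-\Delta|\le2\varepsilon$ outside an event of probability $O(\rho^{-3/2}\log\rho)$. This event can be ignored in (8), because
$$M_1\,\rho^{-3/2}\log\rho=o(\mathcal R_n).$$
On its complement,
$$e^{-4\varepsilon}\psi(X_{n'}+\Delta-2\varepsilon)\le\psi(X_n)\le e^{4\varepsilon}\psi(X_{n'}+\Delta+2\varepsilon).$$
Since $\varepsilon$ is arbitrary, the relation $P^\star\{W_n(U_1)>\lambda\}\sim\mathcal R_n/\lambda$ will follow if, for each fixed real $u$,
$$M_1\,\mathbb E[\varphi_D(S_{n'})\psi(X_{n'}+\Delta+u)]\sim\mathcal R_n.\tag{10}$$

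*Step 4: smoothing by the final block.* Given $\theta$, the sum $\Delta$ is independent of $Z^{n'}$ and has standard deviation $\sigma_\theta\asymp\rho^{1/4}$. Let $\phi_\theta$ be the normal density with the same mean and variance. The function $\psi$ has bounded variation, so the Berry–Esseen theorem and (7) give
$$\mathbb E[\psi(X_{n'}+\Delta+u)\mid\theta,Z^{n'}]=\int_0^\infty e^{-z}\phi_\theta(z-u-X_{n'})\,dz+O(n^{-c}).$$
The part $z>L$ is negligible.

A shift of size $O(L^2)$ in the argument of $\phi_\theta$ multiplies it by $1+o(1)$ within $L\sigma_\theta$ of its mean, since $L^3=o(\sigma_\theta)$. Farther from the mean, both values are negligible. By (9), the expectation in (10) is therefore
$$(1+o(1))\,\mathbb E[\varphi_D(S_{n'})\phi_\theta(\rho^2/2-\Lambda_{n'})]$$
up to a negligible term.

*Step 5: Gaussian computation.* Fix $\theta\in U_1$. The function $(z,z')\mapsto\varphi_D(z)\phi_\theta(\rho^2/2-z')$ has uniformly bounded third derivatives. By Lindeberg's replacement method and (7), replacing $(S_{n'},\Lambda_{n'})$ with a Gaussian vector of the same mean and covariance changes its expectation by $O(n^{-c})$.

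Add to the last coordinate of this Gaussian vector an independent variable with density $\phi_\theta$, and call the result $(S^\circ,\Lambda^\circ)$. The expectation to be computed is the density of $\Lambda^\circ$ at $\rho^2/2$, multiplied by $\mathrm E[\varphi_D(S^\circ)\mid\Lambda^\circ=\rho^2/2]$.

The variable $\Lambda^\circ$ has mean $nP_\theta Y$ and variance $n\operatorname{Var}_\theta Y$. By (7),
$$\frac{\rho^2/2-\mathrm E\Lambda^\circ}{(\operatorname{Var}\Lambda^\circ)^{1/2}}=\rho-y_\theta+O(L^2/\rho).$$
So the first factor is $(1+o(1))\varphi_1(y_\theta-\rho)/\rho$.

Also by (7), $\operatorname{Cov}(S^\circ,\Lambda^\circ)=O(L)$. The conditional law of $S^\circ$ is thus normal with mean $x_\theta+O(L^2/\rho)$ and covariance $\mathrm{Id}+O(L^2/\rho^2)$. So the second factor is $(1+o(1))(\varphi_D*\varphi_D)(x_\theta)$.

These estimates are uniform on $U_1$. The left-hand side of (10) is therefore
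$$(1+o(1))\,\frac{n^{D/2}}\rho\int_{U_1}(\varphi_D*\varphi_D)(x_\theta)\,\varphi_1(y_\theta-\rho)\,d\nu(\theta)+o(\mathcal R_n).$$
The integrand is a Gaussian probability density in $(x_\theta,y_\theta-\rho)$. Bound it above and below on a grid of fixed mesh, apply (5), and let the mesh tend to zero. This proves (10).

Finally, for $0<\varepsilon<\lambda$, Steps 1 and 2 give
$$P^\star\{W_n(U_1)>\lambda\}\le P^\star\{W_n(\Theta)>\lambda\}\le P^\star\{W_n(U_1)>\lambda-\varepsilon\}+o(\mathcal R_n).$$
Letting $\varepsilon\to0$ after $n\to\infty$ yields (3). □

## 4. Mixtures proofs

From now on, $k=k^\star$ and $D=k(d+1)-1$. Conditions **M1**, **M2** and **M3**(a) are in force.

They hold in the setting of Theorem 3. There, $F(z)\le C(1+z^2)$. Moreover, the functions $\partial^lg_{\gamma_i}$, for $l\ge0$ and distinct $\gamma_i$, are linearly independent, since their Fourier transforms are monomials times exponentials of distinct quadratic polynomials without constant term.

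Let $I$ be the Fisher information of the model $\Theta_k$ at $\theta^\star$. It is invertible by **M3**(a). Let $S$ be $I^{-1/2}$ times the score at $\theta^\star$. The span defining $\|\cdot\|_\perp$ is then the span of $1$ and the coordinates of $S$, so $r_\theta=\|\xi_\theta\|_\perp$.

PROPOSITION 1. *Conditions* **O1** *and* **O2** *hold on $\Theta_{k+1}$, with $b=k!\,\pi(k)\pi_k(\theta^\star)/\sqrt{\det I}$. Moreover, $P^\star\{\widehat k_n^{\rm L}<k\}\le Ce^{-cn}$.*

Fix a small $\tau>0$, and let $O_j$ be the open ball of center $\gamma_j^\star$ and radius $\tau$. By compactness and **M3**(a), $G_\theta\to G^\star$ weakly when $h(\theta)\to0$ in $\Theta_{k+1}$. Hence, for $h_0$ small enough, each $O_j$ contains an atom of $\theta$ when $h(\theta)\le h_0$. We split $\{h\le h_0\}$ into two parts:

- $\Theta^{\rm near}$, where some $O_j$ contains two atoms;
- $\Theta^{\rm far}$, where one atom lies in $\Gamma_\tau=\Gamma\setminus\bigcup_jO_j$.

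PROPOSITION 2. *For $\tau$ and $h_0$ small enough,* **O3** *and* **O4** *hold with the stated values of $\kappa$ and $m$, and with $c_V=(k+1)!\,\pi(k+1)J/\sqrt{\det I}$, in each of the following cases:*

(a) $\Theta=\Theta^{\rm near}$, *under* **M3** *with $\alpha\ge\alpha_0$;*

(b) $\Theta=\Theta^{\rm near}\cup\Theta^{\rm far}$, *under* **M3** *and* **M4** *with $\alpha\le\alpha_0$;*

(c) $\Theta=\Theta^{\rm near}$, *in the setting of Theorem 3.*

*Under* **M3** *with $\alpha<\alpha_0$, they also hold on $\Theta^{\rm near}$ with $\kappa=\alpha$, $m=0$ and some $c_V>0$.*

PROPOSITION 3. *For every $\lambda>0$,*
$$P^\star\{\mathbb A_n(\Theta^{\rm far})>\lambda\mathbb B_n(k)\}=O\big((\log n/n)^{\alpha/2}\big).$$

PROPOSITION 4. *Under* **M5**,
$$P^\star\Big\{\sum_{l\ge k+2}\mathbb B_n(l)\ge\mathbb B_n(k)\Big\}\le n^{-\kappa}(\log n)^{O(1)}.$$

PROOF OF THEOREMS 2 AND 3. For Theorem 2(i), choose $\Theta$ as in (a) if $\alpha>\alpha_0$ and as in (b) otherwise. For Theorem 3, choose it as in (c). In each case, for every $\varepsilon>0$,
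$$P^\star\{\mathbb A_n(\Theta_{k+1}\setminus\Theta)>\varepsilon\mathbb B_n(k)\}=o(\mathcal R_n).$$
Indeed, Lemma 1 and **O1** handle $\{h>h_0\}$, and the bound of Proposition 3 is $o(\mathcal R_n)$ whenever $\Theta^{\rm far}$ has been left out. Theorem 1, applied at the levels $\lambda$ and $\lambda-\varepsilon$, now gives
$$P^\star\{\mathbb B_n(k+1)>\lambda\mathbb B_n(k)\}\sim\mathcal R_n/(b\lambda).$$
Take $\lambda=1$ and use Proposition 1. Substituting the values of $b$ and $c_V$ yields (2).

For Theorem 2(ii), Theorem 1 on $\Theta^{\rm near}$ gives the lower bound. Adding the bound of Proposition 3 gives the upper bound.

For (iii), the lower bounds follow from $\widehat k_n^{\rm G}\ge\widehat k_n^{\rm L}$. Conversely, if $\widehat k_n^{\rm G}>k$, then either the event of Proposition 4 occurs, or $\mathbb B_n(k+1)>\lambda\mathbb B_n(k)$ for every $\lambda<1$. The first alternative has probability $o(\mathcal R_n)$. Letting $\lambda\uparrow1$ completes the proof. □

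## APPENDIX A: PROOF OF PROPOSITION 1

By **M2**, $\mu|g_\gamma-g_{\gamma'}|\le C|\gamma-\gamma'|$. Thus $\Theta_l$ is covered by $(Cl/\varepsilon)^{Cl}$ Hellinger balls of radius $\varepsilon$, with $C$ independent of $l$. This gives **O2**. Since $|S|\le CF$, the moment conditions in **O1** hold.

Let $H(\theta)=P^\star\log(f^\star/f_\theta)$. The functions $\log(f^\star/f_\theta)$ are continuous in $\theta$ and bounded in absolute value by $CF$. By compactness, they are covered by finitely many brackets of arbitrarily small $L^1(P^\star)$-size, whose endpoints have an exponential moment. Chernoff's bound gives, for each $\varepsilon>0$,
$$P^\star\Big\{\sup_{\Theta_k}|n^{-1}(\ell_n(\theta)-\ell_n^\star)+H(\theta)|>\varepsilon\Big\}\le Ce^{-cn}.\tag{11}$$

*Underestimation.* The numbers $H_l=\min_{\Theta_l}H$ decrease strictly for $l\le k$. We recall the argument for this known fact, which is also used in [1]. Suppose that $H_l=H_{l+1}$ and that $\theta$ attains $H_l$. Differentiating along $(1-p)f_\theta+pg_\gamma$ at $p=0$ gives $P^\star(g_\gamma/f_\theta)\le1$ for all $\gamma$. Then $P^\star(f^\star/f_\theta)\le1$, so $f_\theta=f^\star$ and $l\ge k$.

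The priors have full support. Outside the event in (11), we therefore have $|n^{-1}\log\mathbb B_n(l)+H_l|\le2\varepsilon$ for $l\le k$ and large $n$. For small $\varepsilon$, this forces $\mathbb B_n(1)<\dots<\mathbb B_n(k)$.

*Laplace approximation.* On $\Theta_k$, $H$ vanishes only at the $k!$ relabelings of $\theta^\star$. By (11), the complement of fixed neighborhoods of these points contributes $O(e^{-cn})$ to $\mathbb B_n(k)$, with probability $1-O(e^{-cn})$.

Near $\theta^\star$, the derivatives of $\log f_\theta$ of orders one to three are bounded by $CF^3$. By Rosenthal's inequality, the following hold with probability $1-O(n^{-A})$ for every $A$:
$$|S_n|\le n^{1/20},\qquad|n^{-1}\nabla^2\ell_n(\theta^\star)+I|\le n^{-1/4},\qquad n^{-1}\sum_iF^3(Z_i)\le C.$$
On that event, with $x=\sqrt n\,I^{1/2}(\theta-\theta^\star)$,
$$\ell_n(\theta)-\ell_n^\star=x^TS_n-|x|^2/2+O(|x|^2n^{-1/4}+|x|^3n^{-1/2}).$$
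The remainder is $o(1)$ for $|x|\le n^{1/10}$. On the rest of a small neighborhood of $\theta^\star$, the whole expression is at most $-|x|^2/4$. Since $\int e^{x^TS_n-|x|^2/2}dx=1/\varphi_D(S_n)$, we obtain $n^{D/2}\varphi_D(S_n)\mathbb B_n(k)=b+o(1)$. □

## APPENDIX B: PROOFS OF PROPOSITIONS 2 AND 3

Take $\tau$ so small that the balls of radius $5\tau$ around the $\gamma_j^\star$ are disjoint and contained in $\Gamma$, and that $15\tau<c_0$. On these balls, $|\nabla^i\tilde g_\gamma|\le CF^3e^{5\tau F}$ for $i\le3$. Hence $\gamma\mapsto\tilde g_\gamma$ is $\mathcal C^3$ there, with values in $L^3(P^\star)$. In the Gaussian case it is $\mathcal C^\infty$, by the same argument.

### Coordinates

In the spirit of the locally conic parameterization [1, 3], we describe $G_\theta$ by a point $\eta\in\Theta_k$ close to $\theta^\star$ and an extra coordinate $\zeta$.

On $\Theta^{\rm far}$, write $G_\theta=(1-p)G_\eta+p\delta_\gamma$ with $\gamma\in\Gamma_\tau$, and set $\zeta=(p,\gamma)$. The Jacobian is $(1-p)^{k-1}$.

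On the part of $\Theta^{\rm near}$ where $O_j$ contains two atoms, write their contribution as
$$\bar p\,[(1-t)\delta_{\bar\gamma-tu}+t\delta_{\bar\gamma+(1-t)u}],\qquad t\le1/2,\quad|u|<2\tau.\tag{12}$$
Define $\eta$ by replacing (12) with $\bar p\,\delta_{\bar\gamma}$, and set $\zeta=(t,u)$. In the Gaussian case, with $u=(x,y)$, we modify (12) by subtracting $t(1-t)x^2$ from both variances. Then $\bar\gamma$ consists of the mean and variance of the two-component mixture. In both cases the Jacobian is $\bar p$.

In each of these $k+1$ charts, put
$$R(\eta,\zeta)=(f_\theta-f_\eta)/f^\star,\qquad r(\zeta)=\|R(\theta^\star,\zeta)\|_\perp.$$
Let $\pi^\circ(\zeta)$ be $\pi_{k+1}$ times the Jacobian, evaluated at $(\theta^\star,\zeta)$. By **M1**, after summing over labelings, $\nu$ has density
$$(k+1)!\,\pi(k+1)\,\pi^\circ(\zeta)\,\big(1+O(|\eta-\theta^\star|)\big).$$
Let $V^\circ(\varepsilon)$ be the sum of $\int_{\{r\le\varepsilon\}}\pi^\circ(\zeta)\,d\zeta$ over the charts that make up $\Theta$. In near charts, this integral is restricted to $|u|<\tau$.

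LEMMA B.1. *Suppose that, in each chart of $\Theta$ and for some $q\in(2,3]$,*
$$\|R(\theta^\star,\zeta)\|_q\le Cr(\zeta),\qquad\|R(\eta,\zeta)-R(\theta^\star,\zeta)\|_q\le C|\eta-\theta^\star|\,r(\zeta),\tag{13}$$
*and that the functions $R(\theta^\star,\zeta)/r(\zeta)$ have polynomial covering numbers in $L^2(P^\star)$. Suppose also that*
$$V^\circ(\varepsilon)=J\varepsilon^\kappa|\log\varepsilon|^m\big(1+O(1/|\log\varepsilon|)\big),\tag{14}$$
*with $J>0$ and $\kappa\le\alpha$. Then* **O3** *and* **O4** *hold with $c_V=(k+1)!\,\pi(k+1)J/\sqrt{\det I}$.*

PROOF. Let $e=|\eta-\theta^\star|+r(\zeta)$. Weak convergence of $G_\theta$ shows that $e\to0$ when $h(\theta)\to0$. By (13), in $L^q(P^\star)$,
$$\xi_\theta=(\eta-\theta^\star)^TI^{1/2}S+R(\theta^\star,\zeta)+O(e^2).\tag{15}$$
Consequently,
$$a_\theta=I^{1/2}(\eta-\theta^\star)+P^\star[SR(\theta^\star,\zeta)]+O(e^2),\qquad r_\theta=r(\zeta)+O(e^2).\tag{16}$$
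For small $e$, it follows that $\|\xi_\theta\|_2\asymp\|\xi_\theta\|_q\asymp e$. Hölder's inequality then gives $\|\xi_\theta\|_1\asymp e$, so $h(\theta)\asymp e$. This is the first part of **O3**. The second part follows from (15) by discretizing $\eta$, $r(\zeta)$ and $R(\theta^\star,\zeta)/r(\zeta)$.

On the set considered in **O4**, $e=O(\varepsilon)$. By (16), this set lies between two sets of the form
$$\big\{r(\zeta)\le\varepsilon\pm C\varepsilon^2,\quad I^{1/2}(\eta-\theta^\star)+P^\star[SR(\theta^\star,\zeta)]\in Q^\pm\big\},$$
where $Q^\pm$ is $Q$ enlarged or reduced by $C\varepsilon^2$. For fixed $\zeta$, the section in $\eta$ has volume
$$|Q|(\det I)^{-1/2}\big(1+O(\varepsilon|\log\varepsilon|)\big).$$

It remains to account for the requirement, in a near chart, that both atoms lie in $O_j$. This is automatic if $|u|\le\tau/2$. Otherwise $t=O(\varepsilon)$, by the lower bounds on $r$ in (17) and (21) below. The atoms are then $\gamma_j^\star+O(\varepsilon)$ and $\gamma_j^\star+u+O(\varepsilon)$. Replacing the requirement by $|u|<\tau$ therefore changes the mass by $O(|Q|\varepsilon^{\alpha+1})$. Integrating in $\zeta$ and using (14) proves **O4**. □

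### Near charts under M3

Taylor's formula gives
$$R(\eta,\zeta)=\bar p\,t(1-t)\int_0^1(1-z)\,u^T\big[(1-t)\nabla^2\tilde g_{\bar\gamma+z(1-t)u}+t\nabla^2\tilde g_{\bar\gamma-ztu}\big]u\,dz.$$
Thus $R=t|u|^2\Psi(\eta,t,|u|,u/|u|)$, where $\Psi$ is Lipschitz with values in $L^3(P^\star)$. By **M3**(b), $\|\Psi\|_\perp$ is bounded below at $\eta=\theta^\star$, $|u|=0$. For small $\tau$, it follows that
$$r(t,u)\asymp t|u|^2,\tag{17}$$
and that (13) and the covering condition hold.

Comparing $\Psi$ and the prior with their values at $|u|=0$, and then at $t=0$, gives
$$r=p_j^\star t(1-t)N_j(u)(1+O(|u|)),\qquad\pi^\circ=\omega_j(t)|u|^\beta(1+O(|u|)),\tag{18}$$
$$r=p_j^\star tN(\gamma_j^\star+u)(1+O(t)),\qquad\pi^\circ=(p_j^\star)^\alpha t^{\alpha-1}\omega(\gamma_j^\star+u)(1+O(t)).\tag{19}$$

Suppose first that $\alpha\ge\alpha_0$, and let $C$ be large. The region $t\le C\varepsilon$ has mass $O(\varepsilon^\alpha)$. For $t>C\varepsilon$, use (17), (18) and the homogeneity of $N_j$. The section of $\{r\le\varepsilon\}$ at $t$ has mass
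$$v_j\,\omega_j(t)\Big(\frac\varepsilon{p_j^\star t(1-t)}\Big)^{\alpha_0}\big(1+O(\sqrt{\varepsilon/t})\big).$$
Integrate in $t$ and sum over $j$. The result is $J\varepsilon^{\alpha_0}(1+O(\varepsilon^c))$ if $\alpha>\alpha_0$, and $\varepsilon^\alpha(J|\log\varepsilon|+O(1))$ if $\alpha=\alpha_0$. This proves case (a).

Suppose next that $\alpha<\alpha_0$. The region $|u|^2\le C\varepsilon$ has mass $O(\varepsilon^{\alpha_0})$. For $|u|^2>C\varepsilon$, by (17) and (19), the section at $u$ has mass
$$\frac{\omega(\gamma_j^\star+u)}\alpha\Big(\frac\varepsilon{N(\gamma_j^\star+u)}\Big)^\alpha\big(1+O(\varepsilon/|u|^2)\big).$$
The function $\omega N^{-\alpha}\asymp|u|^{\beta-2\alpha}$ is integrable. The chart therefore contributes
$$\frac{\varepsilon^\alpha}\alpha\int_{O_j}\omega N^{-\alpha}\,d\gamma+O(\varepsilon^{\alpha+c})$$
to $V^\circ(\varepsilon)$. This proves the last assertion of Proposition 2.

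### The far chart

Here $R=p(\tilde g_\gamma-f_\eta/f^\star)$ and $r=pN(\gamma)$. By **M3**(a) and compactness, the $L^1(P^\star)$-distance from $\tilde g_\gamma$ to the span of $1$ and $S$ is bounded below on $\Gamma_\tau$. Hence so is $N(\gamma)$.

Under **M4**, (13) follows at once. The map $\gamma\mapsto\tilde g_\gamma$ is Lipschitz in $L^1(P^\star)$ and bounded in $L^q(P^\star)$, so it is Hölder continuous in $L^2(P^\star)$. This gives the covering condition. Since $\pi^\circ=p^{\alpha-1}\omega(\gamma)(1+O(p))$, the chart contributes
$$\frac{\varepsilon^\alpha}\alpha\int_{\Gamma_\tau}\omega N^{-\alpha}\,d\gamma+O(\varepsilon^{\alpha+1}).$$
Adding the near charts gives (14), and proves case (b).

We now prove Proposition 3, without using **M3**(b) or **M4**. With $e=|\eta-\theta^\star|+p$,
$$\xi_\theta=(\eta-\theta^\star)^TI^{1/2}S+p(\tilde g_\gamma-1)+O(e^2),$$
the remainder being measured in $L^3(P^\star)$. The lower bound on the $L^1$-distance gives $2h(\theta)\ge\|\xi_\theta\|_1\ge ce$ for small $h(\theta)$. On the domain of integration in Lemma 1, we thus have $e\le C\sqrt{\log n/n}$ and
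$$\sqrt n\,a_\theta=\sqrt n\,I^{1/2}(\eta-\theta^\star)+\sqrt n\,p\,\mu(Sg_\gamma)+o(1).$$
Take $s=D+1$ and integrate first in $\eta$. The bound of Lemma 1 becomes
$$C\int_0^{C\sqrt{\log n/n}}p^{\alpha-1}dp+Cn^{-A}.$$
Together with **O1**, this proves Proposition 3.

### Gaussian near charts

The cancellations below are those behind the slow rates in [8] and the reparameterization in [11]. We need the exact volume they produce.

Let $\bar t=t(1-t)$, and put $A=xX+yX^2/2$ for an indeterminate $X$. By the heat equation, the Taylor series of $R/\bar p$ in $(x,y)$ is $(\Phi(\partial)-1)\tilde g_{\bar\gamma}$, where
$$\Phi(X)=e^{-\bar tx^2X^2/2}\big[(1-t)e^{-tA}+te^{(1-t)A}\big].$$
The second, third and fourth cumulants of a Bernoulli$(t)$ variable are $\bar t$, $\bar t(1-2t)$ and $\bar t(1-6\bar t)$. Therefore
$$\Phi(X)=1+\bar t\,\big(\tfrac12xw\,X^3+c_4X^4\big)+O(X^5),$$
where
$$w=y+\frac{1-2t}3x^2,\qquad c_4=\frac{y^2}8+\frac{1-2t}4x^2y+\frac{1-6\bar t}{24}x^4.$$
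The change from $(x,y)$ to $(x,w)$ has Jacobian 1.

Put $\varsigma=(x^4+w^2)^{1/4}$, $x=\varsigma\hat x$ and $w=\varsigma^2\hat w$. The coefficient of $X^l$ in $\Phi$ is homogeneous of degree $l$ in $\varsigma$. The map $R/\bar t$ is smooth with values in $L^3(P^\star)$, because $R$ is smooth and vanishes at $t=0$. Taylor's formula in $\varsigma$ yields
$$R=\bar p\,\bar t\,\big[\tfrac12xw\,\partial^3\tilde g_{\bar\gamma}+c_4\,\partial^4\tilde g_{\bar\gamma}+\varsigma^5\,\Xi(\bar\gamma,t,\varsigma,\hat x,\hat w)\big],\tag{20}$$
where $\Xi$ is bounded and Lipschitz in $L^3(P^\star)$.

When $x=0$, $c_4=w^2/8$. When $w=0$, $c_4=-(1-\bar t)x^4/36$. By homogeneity and compactness, $\varsigma|xw|+|c_4|\ge c\varsigma^4$. Moreover, $\partial^3\tilde g_{\gamma_j^\star}$ and $\partial^4\tilde g_{\gamma_j^\star}$ are linearly independent modulo the span of $1$ and $S$. For small $\tau$, (20) therefore gives
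$$r\asymp t(|xw|+x^4+w^2),\qquad r=\tfrac12p_j^\star\bar tB_j\big[|xw|+O(x^4+w^2)\big].\tag{21}$$
The three scalar coefficients in (20), multiplied by $\bar t$, are $O(r)$. This proves (13) and the covering condition.

The region $t\le C\varepsilon$ has mass $O(\varepsilon^\alpha)$. Fix $t>C\varepsilon$, with $C$ large, and set $z=2\varepsilon/(p_j^\star\bar tB_j)$. On $\{r\le\varepsilon\}$, we have $|xw|+x^4+w^2=O(z)$. So the parts where $|x|<z^{1/2}$ or $|x|>z^{1/4}$ have area $O(z)$. For $z^{1/2}\le|x|\le z^{1/4}$, (21) shows that the section in $w$ has length
$$2z/|x|+O(|x|^3+z^2/|x|^3).$$
The total area is thus $z\log(1/z)+O(z)$. On this set, $\pi^\circ=\omega_j(t)(1+O(z^{1/4}))$. Hence
$$V^\circ(\varepsilon)=\sum_j\frac{2\varepsilon}{B_j}\int_{C\varepsilon}^{1/2}\frac{\omega_j(t)}{p_j^\star t(1-t)}\big(\log(t/\varepsilon)+O(1)\big)\,dt+O(\varepsilon^\alpha).$$

If $\alpha=1$, the fraction under the integral is $\bar\omega_j/t+O(1)$, and $V^\circ(\varepsilon)=J\varepsilon\log^2\varepsilon+O(\varepsilon|\log\varepsilon|)$. If $\alpha>1$, it is $O(t^{\alpha-2})$, and $V^\circ(\varepsilon)=J\varepsilon|\log\varepsilon|+O(\varepsilon)$. Lemma B.1 gives case (c). □

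## APPENDIX C: PROOF OF PROPOSITION 4

Choose smooth functions $\chi_j$ equal to 1 on $O_j$ and to 0 on the other balls. Put $\varpi(\gamma)=\prod_j|\gamma-\gamma_j^\star|^2$. For a probability measure $G$ on $\Gamma$, let $f_G=\int g_\gamma\,dG$ and
$$\mathcal D(G)=G\varpi+\sum_j|(G-G^\star)\chi_j|+\sum_j\big|(G-G^\star)[\chi_j(\gamma)(\gamma-\gamma_j^\star)]\big|.$$
The following lemma adapts the compactness argument of [2] so that the constant does not depend on the number of atoms.

LEMMA C.1. *Under* **M5**(b), $\mathcal D(G)\le C\mu|f_G-f^\star|$ *for all $G$.*

PROOF. Let $\phi\in\mathcal C^2(\Gamma')$, and let $\phi_j$ be its first-order Taylor polynomial at $\gamma_j^\star$. Then $|\phi-\sum_j\chi_j\phi_j|\le C\|\phi\|_{\mathcal C^2}\varpi$ on $\Gamma$. Hence
$$|(G-G^\star)\phi|\le C\|\phi\|_{\mathcal C^2}\,\mathcal D(G).$$
If the lemma fails, there are $G_i$ with $\mu|f_{G_i}-f^\star|/\mathcal D(G_i)\to0$. The functionals $(G_i-G^\star)/\mathcal D(G_i)$ are bounded on $\mathcal C^2(\Gamma')$. A subsequence converges weak-$*$ to a distribution $T$ of order at most 2 supported in $\Gamma$.

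Only finitely many test functions enter $\mathcal D$, so $T\ne0$. By Fatou's lemma, $T$ annihilates $\gamma\mapsto g_\gamma(z)$ for almost every $z$. This contradicts **M5**(b). □

By **O1**, $\mathbb B_n(k)\ge cn^{-D/2}$ with probability $1-O(n^{-\kappa})$. It is therefore enough to bound the probability that $\sum_{l\ge k+2}\mathbb B_n(l)$ exceeds a constant times $n^{-D/2}$.

Let $l_n=K_1\log n$ and $\varepsilon=K_2\log n/\sqrt n$. For large $K_1$, **M5**(a) and Markov's inequality show that the orders $l>l_n$ contribute $O(n^{-\kappa})$ to this probability. The union of the remaining models is covered by $e^{C\log^2n}$ Hellinger balls of radius $n^{-1/2}$. For large $K_2$, the argument giving (4) shows that its part $\{h>\varepsilon\}$ also contributes $O(n^{-\kappa})$.

Write $\lesssim$ for an inequality up to a constant and a fixed power of $\log n$. By Markov's inequality and Lemma C.1, it remains to prove that
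$$\pi(l)\,\pi_l\{\mathcal D(G_\theta)\le C\varepsilon\}\lesssim\varepsilon^{D+2\kappa},\qquad k+2\le l\le l_n.\tag{22}$$

On this set, $\sum_ip_i\varpi(\gamma_i)\le C\varepsilon$ and $G_\theta(O_j)=p_j^\star+O(\varepsilon)$. So each $O_j$ contains an atom of weight at least $c/l$, and this atom is at distance $\lesssim\sqrt\varepsilon$ from $\gamma_j^\star$. There are at most $l^k$ choices for the labels of these $k$ atoms. The bound in **M5**(a) is symmetric, so we may assume that the labels are $1,\dots,k$.

In the repulsive product, retain only the factors that link atoms $k+1$ and $k+2$ to their nearest neighbors among the first $k$. The product is then
$$\lesssim\prod_{i=k+1}^{k+2}(\varpi(\gamma_i)+\varepsilon)^{\beta/2}.$$
We integrate this against Dirichlet weights and i.i.d. atoms, in three stages.

1. Given all the weights and the atoms with labels above $k$, the last sum in $\mathcal D$ confines each $\gamma_j$, $j\le k$, to a ball of radius $\lesssim\varepsilon$. This has probability $\lesssim\varepsilon^{dk}$.

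2. Given the weights and atoms with labels above $k$, the middle sum confines each $p_j$, $j\le k$, to an interval of length $O(\varepsilon)$. These $k$ weights are at least $c/l$ on our set, and after normalization they have density $\mathrm{Dir}_k$. This gives a factor $\lesssim\varepsilon^{k-1}$.

3. Where $1-p_{k+1}-p_{k+2}\ge c/l$, the density of $(p_{k+1},p_{k+2})$ is $\lesssim(p_{k+1}p_{k+2})^{\alpha-1}$. Each of these two components therefore gives a factor
$$\lesssim\int_\Gamma\Big(1\wedge\frac\varepsilon{\varpi(\gamma)}\Big)^\alpha(\varpi(\gamma)+\varepsilon)^{\beta/2}\,d\gamma\lesssim\varepsilon^{\alpha\wedge\alpha_0}=\varepsilon^\kappa.$$

Since $dk+k-1=D$, this proves (22). □
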